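\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Select}{\mathtt{Select}}
\newcommand{\alg}{\mathcal{A}_\mu}
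\newcommand{\mypar}[1]{\smallskip\noindent\emph{#1}}

\title{Instance-Optimal Private Estimation from One Vote and One Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McMillan, Smith and Ullman determined the local minimax rate for estimating the parameter of a one-parameter exponential family under differential privacy, and showed that it can be attained without knowing the instance. We give a short, elementary proof of this theorem. A single estimator covers all privacy regimes: pairs of samples vote for a dyadic point that separates them, and a noisy count of the samples above the elected point is inverted. The proof needs no private estimate of the mean or variance and no theory of optimal private tests, and it works under weaker hypotheses than the original.
\end{abstract}

\section{Introduction}

An estimate computed from sensitive records can disclose the records themselves. \emph{Differential privacy} \citep{DMNS06} rules this out by limiting the influence of any one record on the output, and a basic question is how much accuracy this costs. A worst-case answer says little about easy distributions. The \emph{local minimax} approach instead sets a separate target for each distribution $P$: the distance from the parameter of $P$ to the farthest parameter that no private test can tell apart from it. An estimator is \emph{instance optimal} if it meets all of these targets at once, up to a constant factor.

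The main theorem of \citet{MSU22} solves this problem for one-parameter exponential families. Under regularity conditions, the target at a member of the family with variance $\sigma^2$ is of order
\begin{equation}\label{eq:rate}
\frac{1}{\sigma\min\{n\eps,\sqrt n\}},
\end{equation}
and an $(\eps,\delta)$-differentially private estimator attains it. Their proof first extends the variance, range and mean estimators of \citet{KV18} beyond Gaussians, using the Berry--Esseen theorem and a tail bound for exponential families. It then splits in two. For $\eps\lesssim 1/\sqrt n$ it compares a counting statistic with the total variation distance. For $\eps\gtrsim1/\sqrt n$ it refines the optimal private test of \citet{CKMSU19} and shows that a clamped mean imitates that test.

We prove the theorem without these steps. The new proof rests on two observations.
\begin{itemize}
\item A single count attains \eqref{eq:rate} in both regimes. Its threshold does not have to be close to the mean. Any threshold with constant probability on each side will do.
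\item Such a threshold can be found by a single private vote, with no knowledge of location or scale.
\end{itemize}

\mypar{Any Balanced Threshold Suffices (Section~\ref{sec:facts}).}
Increasing the parameter by $h$ reweights the distribution by a multiple of $e^{h(x-t)}$. This factor exceeds $1$ above $t$ and is at most $1$ below $t$, so the two sides push $\PP(x>t)$ in the same direction. If both sides have constant mass and the kurtosis is bounded, $\PP(x>t)$ rises by $\Omega(\min\{1,h\sigma\})$. A noisy count measures this probability to within $O(1/\sqrt n+1/(n\eps))$, which gives \eqref{eq:rate}.

\mypar{Electing a Threshold (Section~\ref{sec:vote}).}
Each pair of samples votes for the coarsest dyadic rational between its two members. A point with many votes has many samples on each side, so it is balanced. Some point does receive many votes: with constant probability the two members of a pair are at least $\sigma$ apart and within $O(\sigma)$ of the mean, and such pairs have only $O(1)$ points to vote for. The variance and the mean enter this argument, but the algorithm never estimates them.

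\smallskip
We recover both the characterization of the rate and its achievability (Theorems~4 and~5 of \citet{MSU22}). Appendix~\ref{app:compare} checks our statements against the formal versions of theirs. Our estimator needs no bound on the kurtosis or the smoothness of the family as input, and its error bound needs no smoothness assumption. We do not revisit their separate result on tail rates.

\subsection{Related Work}

\mypar{Local Minimax Rates.}
The link between estimation rates and two-point tests is due to \citet{DL91}. Estimating an exponential family by inverting $\theta\mapsto \PP_\theta(x>t)$ is an idea of \citet{DR18}, who worked with local differential privacy. \citet{MSU22} use it when $\eps\lesssim1/\sqrt n$, with $t$ an accurate private estimate of the mean. Our second step is the same statistic, and what changes is the choice of $t$ and the analysis. More recently, \citet{ADHLR24} gave mechanisms for general estimation problems that are instance optimal up to logarithmic factors. \citet{CPA26} gave asymptotically efficient private tests for monotone likelihood ratio families, using a mean estimator whose privacy error is optimal up to logarithmic factors. The theorem considered here allows no logarithmic loss.

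\mypar{Private Interior Points.}
Finding a balanced threshold is a form of the interior point problem, which cannot be solved privately for arbitrary distributions on $\R$ \citep{BNSV15}. The RecPrefix algorithm of that paper pairs up the data and recurses on the lengths of the pairs' longest common prefixes. Our vote borrows from it: a pair names the point at which its common prefix ends. Closest to our first step is the work of \citet{ASSU23}, who find an interior point under a moment condition weaker than bounded kurtosis. Following \citet{KV18}, they estimate the scale from pairwise differences with one private histogram, and then the location with a second. Voting for a separator merges these two stages.

\mypar{Private Selection and Lower Bounds.}
We tally the vote with a variant of the choosing mechanism of \citet{BNS13}. It is an exponential mechanism \citep{MT07} with a failure symbol, a device also used by \citet{DurfeeR19}. Our lower bound is the standard two-point argument (see \citealp{ASZ18}). Both have short proofs, which we include.

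\section{Local Estimation Rates and Private Hypothesis Testing}

\subsection{Differential Privacy and Standard Tools}

Two datasets in $\R^n$ are \emph{neighbors} if they differ in one entry. Throughout, $\eps,\delta\in(0,1]$.

\begin{definition}[\citealp{DMNS06}]
A randomized algorithm $M$ is \emph{$(\eps,\delta)$-DP} if $\PP(M(X')\in S)\le e^{\eps}\,\PP(M(X)\in S)+\delta$ for all neighbors $X,X'$ and all events $S$. It is \emph{$\eps$-DP} if this holds with $0$ in place of $\delta$.
\end{definition}

Apart from Chebyshev's inequality, we use only the following standard facts.
\begin{itemize}
\item \emph{Laplace mechanism and composition} \citep{DMNS06,DworkL09}. If a statistic changes by at most $s$ between neighbors, then adding $\Lap(s/\eps)$ to it is $\eps$-DP. Here $\Lap(b)$ has density $e^{-|z|/b}/(2b)$ and variance $2b^2$. Privacy parameters add under adaptive composition and are preserved by post-processing.
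\item \emph{Paley--Zygmund.} If $Y\ge0$ and $0<\E Y^2<\infty$, then $\PP(Y\ge \E Y/2)\ge(\E Y)^2/(4\,\E Y^2)$.
\item \emph{Pinsker.} $\TV(P,Q)\le\sqrt{\KL(P\|Q)/2}$.
\item \emph{Dvoretzky--Kiefer--Wolfowitz} \citep{Massart90}. The empirical distribution function $F_n$ of $n$ independent draws from any distribution function $F$ satisfies $\PP(\sup_t|F_n(t)-F(t)|>\lambda)\le2e^{-2n\lambda^2}$ for all $\lambda>0$.
\end{itemize}

\subsection{The Modulus of Continuity}

A test $T:\R^n\to\{0,1\}$ \emph{distinguishes} $P$ and $Q$ if $\PP(T(P^n)=0)\ge3/4$ and $\PP(T(Q^n)=1)\ge3/4$. For a family $\{P_\theta\}_{\theta\in\Phi}$, the \emph{modulus of continuity} at $\theta_0$ is
\[
\omega_{n,\eps}(\theta_0)=\sup\bigl\{|\theta-\theta_0| \;:\; \theta\in\Phi,\text{ no $\eps$-DP test distinguishes $P_{\theta_0}$ and $P_\theta$ with $n$ samples}\bigr\}.
\]
This is the benchmark of \citet{MSU22}, whose optimal local estimation rate is $\omega_{n,\eps}(\theta_0)/2$. The rate is \emph{uniformly achievable} if one algorithm, which is not told $\theta_0$, has error $O(\omega_{n,\eps}(\theta_0))$ with probability at least $3/4$.

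\begin{lemma}\label{lem:twopoint}
For every $\eps$-DP test $T$ and all distributions $P$ and $Q$,
\[
\bigl|\PP(T(P^n)=1)-\PP(T(Q^n)=1)\bigr|\le\min\{n\eps,\sqrt n\}\,\sqrt{\KL(P\|Q)/2}.
\]
\end{lemma}

\begin{proof}
The bound with $\sqrt n$ is Pinsker's inequality for $P^n$ and $Q^n$. For the other bound, let $\phi(X)=\PP(T(X)=1)$. Neighbors satisfy $\phi(X')\ge e^{-\eps}\phi(X)\ge\phi(X)-\eps$. So changing the law of one entry from $P$ to $Q$ changes $\E\phi$ by at most $\eps\,\TV(P,Q)$. Change the $n$ entries one at a time and apply Pinsker's inequality.
\end{proof}

\section{One-Parameter Exponential Families: The Optimal Local Rate and Its Uniform Achievability}

Let $\mu$ be a measure on $\R$ that is not concentrated at one point. Put $A(\theta)=\ln\int e^{\theta x}\,d\mu(x)$ and let $\Phi$ be the interval on which $A$ is finite. For $\theta\in\Phi$, let $P_\theta$ have density $e^{\theta x-A(\theta)}$ with respect to $\mu$. The true parameter $\theta_0$ is an interior point of $\Phi$. Three quantities describe the instance.
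\begin{itemize}
\item The variance of $P_{\theta_0}$ is $\sigma^2=A''(\theta_0)$.
\item The number $\zeta$ is any bound on the kurtosis: $\E_{\theta_0}(x-\E_{\theta_0}x)^4\le\zeta\sigma^4$. Necessarily $\zeta\ge1$.
\item The radius of smoothness $\kappa$ is the supremum of those $r$ for which $(\theta_0-r,\theta_0+r)$ lies in $\Phi$ and $A''/\sigma^2\in[\frac12,2]$ on this interval.
\end{itemize}
We also write
\[
m=\min\{n\eps,\sqrt n\},\qquad p=\frac1{400\,\zeta^{3/2}},\qquad K=\frac{10^4\zeta}{p}=4\cdot10^6\,\zeta^{5/2}.
\]
We have made no attempt to optimize the constants.

\begin{theorem}[The Optimal Local Estimation Rate]\label{thm:rate}
For every $\mu$ and $\theta_0$, if $m\ge K$ then
\[
\min\Bigl\{\kappa,\frac1{2m\sigma}\Bigr\}\le\omega_{n,\eps}(\theta_0)\le\frac K{m\sigma}.
\]
In particular, $\omega_{n,\eps}(\theta_0)=\Theta_\zeta(1/(m\sigma))$ when $\kappa\ge1/(2m\sigma)$.
\end{theorem}

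\begin{theorem}[Uniform Achievability]\label{thm:main}
For every $\mu$, the algorithm $\alg$ (Algorithm~\ref{alg:main}) is $(\eps,\delta)$-DP. For every $\theta_0$, if $m\ge K$ and $n\eps\ge3\cdot10^4\,\zeta^{3/2}\ln(1/\delta)$, then with probability at least $0.9$ over $X\sim P_{\theta_0}^n$ and the algorithm,
\[
|\alg(X)-\theta_0|\le\frac K{m\sigma}.
\]
When $\kappa\ge1/(2m\sigma)$, this error is at most $2K\,\omega_{n,\eps}(\theta_0)$.
\end{theorem}

\begin{example}
For $N(\theta,1)$ we have $\sigma=1$, $\zeta=3$ and $\kappa=\infty$, so the optimal error is $\Theta(1/m)$, with no prior bound on $\theta$. For Poisson distributions with mean $\lambda=e^\theta\ge1$ we have $\sigma^2=\lambda$, $\zeta=4$ and $\kappa=\ln2$, so the optimal error for $\theta$ is $\Theta(1/(m\sqrt\lambda))$.
\end{example}

\subsection{Basic Facts about Threshold Counts}\label{sec:facts}

In this subsection and the next, $x$ and $x'$ are independent draws from $P_{\theta_0}$. Bounded kurtosis keeps them apart with constant probability.

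\begin{lemma}\label{lem:spread}
$\PP(|x-x'|\ge\sigma)\ge\frac1{8\zeta}$. Consequently, $\PP(|x-t|\ge\sigma/2)\ge\frac1{16\zeta}$ for every $t\in\R$.
\end{lemma}

\begin{proof}
Apply the Paley--Zygmund inequality to $Y=(x-x')^2$, which has $\E Y=2\sigma^2$ and $\E Y^2=2\,\E(x-\E x)^4+6\sigma^4\le8\zeta\sigma^4$. For the second claim, if $|x-x'|\ge\sigma$ then at least one of $x,x'$ is at distance at least $\sigma/2$ from $t$.
\end{proof}

For a threshold $t$ and a dataset $X=(x_1,\dots,x_n)$, define
\[
f_t(X)=\frac1n\sum_{i=1}^n\one_{x_i>t},\qquad g_t(\theta)=P_\theta\bigl((t,\infty)\bigr).
\]
We call $t$ \emph{$q$-balanced} if $q\le g_t(\theta_0)\le1-q$. It is classical that $g_t$ is nondecreasing. The next lemma says how fast it increases.

\begin{lemma}\label{lem:slope}
If $t$ is $q$-balanced and $\theta_0+h\in\Phi$, then
\[
\sgn(h)\bigl(g_t(\theta_0+h)-g_t(\theta_0)\bigr)\ge\frac{q}{50\zeta}\min\{1,|h|\sigma\}.
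\]
\end{lemma}

\begin{proof}
Let $a=g_t(\theta_0)$, $W=e^{h(x-t)}$ and $D=\E|W-1|$. The density of $P_{\theta_0+h}$ with respect to $P_{\theta_0}$ is $W/\E W$, and $\one_{x>t}-a$ has mean zero. Hence
\[
g_t(\theta_0+h)-a=\frac{\E[(\one_{x>t}-a)W]}{\E W}=\frac{\E[(\one_{x>t}-a)(W-1)]}{\E W}.
\]
The factors $\one_{x>t}-a$ and $\sgn(h)(W-1)$ never have opposite signs, and the first has absolute value at least $q$. Also $\E W\le1+D$. So the left side of the claimed inequality is at least $qD/(1+D)$.

Since $|e^u-1|\ge1-e^{-|u|}$, Lemma~\ref{lem:spread} gives
\[
D\ge\frac{1-e^{-|h|\sigma/2}}{16\zeta}\ge\frac{\min\{1,|h|\sigma\}}{48\zeta}=:d,
\]
where the second step uses concavity and $1-e^{-1/2}\ge1/3$. As $d\le1/48$, we conclude that $D/(1+D)\ge d/(1+d)\ge48d/49$.
\end{proof}

Substituting $q=p/16$ and $\min\{1,|h|\sigma\}\ge K/m$ gives the form we will use.

\begin{corollary}\label{cor:gap}
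Suppose $m\ge K$ and $t$ is $(p/16)$-balanced. Then every $\theta\in\Phi$ with $|\theta-\theta_0|\ge K/(m\sigma)$ satisfies $\sgn(\theta-\theta_0)\bigl(g_t(\theta)-g_t(\theta_0)\bigr)\ge12/m$.
\end{corollary}

\subsection{The Initial Threshold}\label{sec:vote}

For $a<b$, the \emph{separator} $\sep(a,b)=\sep(b,a)$ is the coarsest dyadic rational in $[a,b)$. That is, it is $0$ if $0\in[a,b)$, and otherwise it is the point of $[a,b)\cap2^j\Z$ for the largest $j\in\Z$ that makes this set nonempty. This point is unique, because one of any two consecutive multiples of $2^j$ is a multiple of $2^{j+1}$. If $a=b$ there is no separator. We need only two properties:
\begin{equation}\label{eq:sep}
a\le\sep(a,b)<b,\qquad\text{and}\qquad \sep(a,b)\in2^j\Z\ \text{ whenever }\ b-a\ge2^j.
\end{equation}

\begin{lemma}\label{lem:popular}
There is a point $t^*$ with $\PP(\sep(x,x')=t^*)\ge p$. This point is $(p/2)$-balanced.
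\end{lemma}

\begin{proof}
Let $I$ be the interval of radius $6\sqrt\zeta\,\sigma$ around $\E x$. By Lemma~\ref{lem:spread} and Chebyshev's inequality, the event that $|x-x'|\ge\sigma$ and $x,x'\in I$ has probability at least $\frac1{8\zeta}-\frac2{36\zeta}\ge\frac1{16\zeta}$. Choose $j$ with $\sigma/2<2^j\le\sigma$. On this event, \eqref{eq:sep} places $\sep(x,x')$ in $I\cap2^j\Z$, a set of at most $24\sqrt\zeta+1\le25\sqrt\zeta$ points. One of these points has probability at least $1/(400\zeta^{3/2})=p$.

If $\sep(x,x')=t^*$, then exactly one of $x,x'$ exceeds $t^*$. So $p\le2g_{t^*}(\theta_0)(1-g_{t^*}(\theta_0))$, which gives the second claim.
\end{proof}

Algorithm~\ref{alg:select} privately picks a point with many votes. Points with no votes have weight zero, so it samples from a finite set.

\begin{algorithm}[ht]
\caption{$\Select$}\label{alg:select}
\begin{algorithmic}[1]
\Require A list of $V$ ballots, each a dyadic rational or blank, and parameters $\eps,\delta$
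\State Let $c(t)$ be the number of ballots for $t$, and let $\alpha=\eps/4$.
\State Give each $t$ weight $w(t)=e^{\alpha c(t)}-1$, and give the symbol $\bot$ weight $w(\bot)=1/\delta$.
\State \Return an outcome drawn with probability proportional to its weight.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:select}
$\Select$ is $(\eps/2,\delta)$-DP with respect to changing one ballot. If $L\ge1/\alpha$ and some point has at least $2L$ votes, then $\Select$ returns a point with more than $L$ votes, except with probability at most $(1/\delta+V/L)\,e^{-\alpha L}$.
\end{lemma}

\begin{proof}
Let $w,w'$ be the weights for two lists that differ in one ballot, and let $Z,Z'$ be their totals. In passing from $w$ to $w'$, at most one weight increases, say that of $t$, and it increases by $(e^\alpha-1)(w(t)+1)$. Since $w(t)+1\le w(t)+w(\bot)\le Z$, we get $Z'\le e^\alpha Z$, and by symmetry $Z\le e^\alpha Z'$. Since $e^\alpha-1\le1$, we also get $w'(S)\le e^\alpha w(S)+1$ for every set $S$ of outcomes. Therefore
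\[
\frac{w'(S)}{Z'}\le\frac{e^\alpha w(S)}{Z'}+\frac1{Z'}\le e^{2\alpha}\,\frac{w(S)}Z+\delta.
\]

For accuracy, let $u=e^{\alpha L}-1\ge1$. By convexity, $w(t)\le c(t)u/L$ whenever $c(t)\le L$. These points and $\bot$ therefore have total weight at most $(1/\delta+V/L)u$. A point with at least $2L$ votes has weight at least $e^{2\alpha L}-1\ge ue^{\alpha L}$.
\end{proof}

\subsection{Characterizing the Optimal Local Estimation Rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\textbf{Lower bound.} For $|h|<\kappa$, Taylor's theorem gives
\begin{equation}\label{eq:kl}
\KL(P_{\theta_0}\|P_{\theta_0+h})=A(\theta_0+h)-A(\theta_0)-hA'(\theta_0)\le h^2\sigma^2.
\end{equation}
If also $|h|<1/(2m\sigma)$, then by Lemma~\ref{lem:twopoint} the acceptance probabilities of any $\eps$-DP test under $P_{\theta_0}$ and $P_{\theta_0+h}$ differ by less than $1/2$. So no such test distinguishes them.

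\textbf{Upper bound.} Let $\theta\in\Phi$ satisfy $|\theta-\theta_0|\ge K/(m\sigma)$, and take $t^*$ from Lemma~\ref{lem:popular}. The statistic $f_{t^*}(X)+\Lap(1/(n\eps))$ is $\eps$-DP. By Corollary~\ref{cor:gap}, its means under $P_{\theta_0}$ and $P_\theta$ differ by at least $12/m$. Under either distribution its variance is at most $\frac1{4n}+\frac2{(n\eps)^2}\le\frac9{4m^2}$. By Chebyshev's inequality, the test that picks the nearer mean errs with probability at most $1/16$.
\end{proof}

\subsection{Uniform Achievability}

\begin{algorithm}[ht]
\caption{$\alg$, estimating the parameter of an exponential family}\label{alg:main}
\begin{algorithmic}[1]
\Require A sample $X=(x_1,\dots,x_n)$ and parameters $\eps,\delta$
\State For $i=1,\dots,\lfloor n/2\rfloor$, cast the ballot $\sep(x_{2i-1},x_{2i})$, or a blank if $x_{2i-1}=x_{2i}$.
\State Let $t$ be the output of $\Select$ on these ballots. If $t=\bot$, \Return $0$.
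\State $\hat f=f_t(X)+\xi$, where $\xi\sim\Lap(2/(n\eps))$.
\State \Return $\hat\theta=\sup\{\theta\in\Phi: g_t(\theta)\le\hat f\}$.
\end{algorithmic}
\end{algorithm}

In the last line of Algorithm~\ref{alg:main}, the supremum of the empty set means $\inf\Phi$, and an infinite value is replaced by $0$. This is the only line that depends on $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Privacy.} One record affects at most one ballot, so $t$ is $(\eps/2,\delta)$-DP by Lemma~\ref{lem:select}. For each fixed $t$, releasing $\hat f$ is $(\eps/2)$-DP. Composition and post-processing give the claim.

\textbf{Accuracy.} The hypotheses imply $np\ge n\eps p\ge10^4\zeta$ and $n\eps p\ge64\ln(1/\delta)$. We claim that the following four events hold together with probability at least $0.9$.
\begin{enumerate}
\item \emph{$|f_s(X)-g_s(\theta_0)|\le2/\sqrt n$ for all $s\in\R$.} By the Dvoretzky--Kiefer--Wolfowitz inequality, this fails with probability at most $2e^{-8}<0.01$.
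\item \emph{The point $t^*$ of Lemma~\ref{lem:popular} gets at least $np/4$ votes.} Its number of votes is binomial with mean at least $np/3$. By Chebyshev's inequality, this fails with probability at most $48/(np)<0.01$.
\item \emph{The outcome $t$ is a point with more than $np/8$ votes.} Fix data for which event~2 holds and apply Lemma~\ref{lem:select} with $L=np/8$. Here $V/L\le4/p$ and $\alpha L=n\eps p/32\ge\ln(1/\delta)+150\zeta$. So this fails with probability at most $(1+4/p)e^{-150\zeta}<0.01$.
\item \emph{$|\xi|\le6/(n\eps)$.} This fails with probability $e^{-3}<0.05$.
\end{enumerate}

Suppose all four hold. By \eqref{eq:sep}, each pair that voted for $t$ has one member above $t$ and one member at or below $t$. Hence $f_t(X)\in[p/8,1-p/8]$. Since $2/\sqrt n\le2/K\le p/16$, event~1 shows that $t$ is $(p/16)$-balanced, and so Corollary~\ref{cor:gap} applies to $t$. Events~1 and~4 also give
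\[
|\hat f-g_t(\theta_0)|\le\frac2{\sqrt n}+\frac6{n\eps}\le\frac8m.
\]

Let $\Delta=K/(m\sigma)$. By the corollary, every $\theta\in\Phi$ with $\theta\ge\theta_0+\Delta$ has $g_t(\theta)>\hat f$, so $\hat\theta\le\theta_0+\Delta$. If $\theta_0-\Delta\in\Phi$, the corollary gives $g_t(\theta_0-\Delta)<\hat f$, so $\hat\theta\ge\theta_0-\Delta$. Otherwise $\hat\theta\ge\inf\Phi\ge\theta_0-\Delta$. Thus $|\hat\theta-\theta_0|\le\Delta$. The last sentence of the theorem follows from the lower bound in Theorem~\ref{thm:rate}.
\end{proof}

\appendix

\section{Comparison with the Original Statements}\label{app:compare}

Theorems~4 and~5 of \citet{MSU22} are summaries that omit the regularity conditions. Each stands for two formal statements, one per privacy regime, and all four assume kurtosis at most $\zeta$. We check here that they follow from Theorems~\ref{thm:rate} and~\ref{thm:main}. Nothing in this appendix is used in the proofs above.

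The high privacy statements assume $\eps\le k/\sqrt n$ for a constant $k$, which we may take to be at least $1$. Then $n\eps/k\le m\le n\eps$. They also use the quantity $J^{-1}(\beta)=\sup\{|h|:\TV(P_{\theta_0},P_{\theta_0+h})\le\beta\}$. By \eqref{eq:kl} and Pinsker's inequality,
\begin{equation}\label{eq:tv}
\TV(P_{\theta_0},P_{\theta_0+h})\le|h|\sigma\quad\text{for }|h|<\kappa,\qquad\text{and so}\qquad J^{-1}(\beta)\ge\min\{\kappa,\beta/\sigma\}.
\end{equation}

\mypar{Uniform Achievability (their Propositions 4.10 and 4.15).}
Both assume $\kappa\ge1/(C\sigma)$ and $n\ge\max\{N,\,c\zeta^2\ln(1/\delta)/\eps\}$, and both require at least that $\eps=\Omega(\ln n/n)$. Here $c$ is an absolute constant and $N$ may depend on the other constants. Take $c=3\cdot10^4$, and take $N$ so large that $n\ge N$ forces $m\ge\max\{K,C\}$. Then $\kappa\ge1/(m\sigma)$, and Theorem~\ref{thm:main} gives error at most $K/(m\sigma)\le2K\omega_{n,\eps}(\theta_0)$. In the high privacy regime, \eqref{eq:tv} shows that this error is also at most $kK\,J^{-1}(1/(n\eps))$, which is the form stated there. Their remaining hypotheses are not needed.

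\mypar{The Rate for Low Privacy (their Corollary 4.14).}
This asserts that the rate is $\Theta(1/(\sigma\sqrt n))$ when $n\ge N$, $\eps\ge k/\sqrt n$ and $\kappa\ge C_2/(\sigma\sqrt n)$, for some constants $N,k,C_2$ depending on $\zeta$. Theorem~\ref{thm:rate} gives this with $N=K^2$, $k=1$ and $C_2=K$.

\mypar{The Rate for High Privacy (their Corollary 4.9).}
This asserts that the rate is $\Theta(1/(\sigma n\eps))$ when $\beta=C_3/(n\eps)$ satisfies $\beta\le9/(128\zeta)$ and $\kappa\ge J^{-1}(\beta)$, for some constant $C_3$ depending on $k$ and $\zeta$. Take $C_3=kK$. Then $K/m\le\beta\le1$, so $m\ge K$. We may assume $\kappa<\infty$. If $\Phi$ extends beyond $[\theta_0-\kappa,\theta_0+\kappa]$, then parameters just outside this interval are at total variation distance more than $\beta$ from $P_{\theta_0}$. Continuity and \eqref{eq:tv} give $\kappa\sigma\ge\beta\ge1/m$, so Theorem~\ref{thm:rate} gives the stated rate.

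This leaves the degenerate case $\Phi\subseteq[\theta_0-\kappa,\theta_0+\kappa]$, where the condition $\kappa\ge J^{-1}(\beta)$ is vacuous. The original proof tacitly excludes it by choosing a parameter at total variation distance exactly $\beta$. Here $\omega_{n,\eps}(\theta_0)\le\kappa$ trivially, so Theorem~\ref{thm:rate} still determines the rate, which is $\Theta_\zeta(\min\{\kappa,1/(m\sigma)\})$.

\end{document}
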